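# Phase coexistence and hysteresis in the inertial majority-vote model on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that inertia makes the order–disorder transition of the majority-vote model first order, with hysteresis on networks but none on two-dimensional lattices [Sci. Rep. **8**, 9338 (2018)]. We give a rigorous treatment of the square lattice with a large square neighborhood of $k$ sites. For every sufficiently weak inertia $\theta>0$ and all large $k$, two ordered phases and a disordered phase coexist on a whole interval of noise values. The infinite system therefore has true hysteresis, although its rule has every symmetry of the lattice. Just above the interval the system is ergodic. The interval has width at least of order $\theta/\sqrt k$, and we locate the transition on that scale. The mechanism is a fluctuation correction to the speed of an order–disorder front, which we compute as a function of orientation.

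---

Flocks, oscillators and populations forming an opinion all pass between order and disorder as their noise varies. When the passage is abrupt, one asks whether both states can be stable at once, so that the system remembers how it was prepared. In equilibrium, phases unrelated by symmetry normally coexist only at a tuned parameter value. Without detailed balance they can coexist on an interval [1,2].

The majority-vote (MV) model [3] is a standard nonequilibrium system with up–down symmetry. Chen et al. [4] gave each spin an inertia $\theta$ and found a discontinuous, hysteretic transition on networks. Encinas, Harunari, de Oliveira and Fiore [5] found that it survives on the square lattice with $k=20$ neighbors and $\theta>1/3$. They saw no hysteresis there, and proposed a single coexistence point with inverse-volume scaling as the general behavior of regular structures. This picture was developed in [6,7]. It rests on simulations and approximations, and we know of no proof that the inertial model orders on a lattice.

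In other models, coexistence intervals arise when the speed of an interface depends on its orientation. Liu, Guo and Evans [8] observed this in simulations of the quadratic contact process, and [9,10] study related spin dynamics. Proofs exist for rules with a built-in erosion mechanism [1,11]. For nearly mean-field systems, limit theorems place the transition at the zero of a deterministic front speed [12], but they do not resolve a small neighborhood of that zero.

Here we resolve that neighborhood for the inertial MV model. We prove that order and disorder coexist in two dimensions, that arbitrarily weak inertia suffices, and that the coexistence has hysteresis. The absence of hysteresis is thus not a general property of regular lattices.

## Model and results

Each site $x\in\mathbb Z^2$ carries a spin $\sigma_x=\pm1$. Its neighbors are the other sites of the square of side $n=2R+1$ centered at $x$, so $k=n^2-1$. Let $H_x$ be the sum of their spins. The flip rate is

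$$w_x(\sigma)=\tfrac12\Big\{1-(1-2f)\,\sigma_x\,{\rm sign}\big[(1-\theta)H_x/k+\theta\sigma_x\big]\Big\},\tag{1}$$

with $0<f\le1/2$ and ${\rm sign}(0)=0$. We write

$$\mu=1-2f,\qquad a=\frac{\theta}{1-\theta},\qquad A=ka .$$

*Mean-field results:* For large $k$, a spin follows its neighbors only if their magnetization exceeds $a$ in modulus. The state $m=0$ is then stable for all $f>0$, and $m=\pm\mu$ is stable for $\mu>a$. A site on a flat front between order and disorder sees the magnetization $\mu/2$, whatever the orientation. Mean-field theory therefore predicts one coexistence point on the lattice,

$$f_0=\frac12-a=\frac{1-3\theta}{2(1-\theta)} .$$

*Rigorous results:* We magnify the neighborhood of $f_0$ by defining $\lambda$ through

$$A=\mu n\Big(\frac n2+\lambda\Big).\tag{2}$$

Then $\lambda$ increases with $f$, and $f=f_0+2a\lambda/n+O(n^{-2})$ for bounded $\lambda$.

Let $X_\tau$ be a random walk started at $0$ that jumps at rate one, with steps uniform on $[-\frac12,\frac12]$. For a slope $s\in[0,1]$ put

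$$C_s(x)=(1-|x|)_+(1-s|x|),\qquad I_s(r)=\int_0^r\mathbb E\,C_s(X_\tau)\,d\tau,$$

$$\kappa(s)=\frac1{\sqrt\pi}\int_0^\infty e^{-r}\sqrt{I_s(r)}\;dr .\tag{3}$$

The function $\kappa$ is decreasing. Since $0<I_s(r)\le r$, it takes values in $(0,\frac12]$. Keeping only walks with exactly one jump gives $I_0(r)-I_1(r)\ge\frac16[1-(1+r)e^{-r}]$. With $\sqrt{I_0}-\sqrt{I_1}\ge(I_0-I_1)/(2\sqrt r)$, this yields

$$\kappa(0)-\kappa(1)\ge\frac1{12}\Big(1-\frac5{4\sqrt2}\Big)>0.009 .\tag{4}$$

We call a quantity *negligible* if it decays faster than every power of $1/n$ at fixed $\theta$ and $\varepsilon$, uniformly in the other parameters.

**Theorem.** *For every $0<\varepsilon<0.004$ there is $\theta_0>0$ such that the following holds for each $\theta\in(0,\theta_0)$ and all sufficiently large $n$.*

*(i) If $\kappa(1)+\varepsilon\le\lambda\le\kappa(0)-\varepsilon$, there are three translation-invariant stationary states $\pi_\alpha$, $\alpha\in\{+1,0,-1\}$. Under $\pi_\alpha$,*

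$$|H_x/k-\alpha\mu|\le n^{-1/2}$$

*except with negligible probability. The process started from independent spins of mean $\alpha\mu$ obeys the same estimate, uniformly in time. The process started from all spins up has magnetization at least $\mu$, up to a negligible amount, at all times.*

*(ii) If $\lambda\ge\kappa(0)+\varepsilon$, there is a unique stationary state, and it attracts every initial condition.*

In particular, $\pi_0$ is not a mixture of the ordered states. An ordered start and a random start lead to different phases forever. By (4), this happens on an interval of $f$ of length at least $2a[\kappa(0)-\kappa(1)-2\varepsilon]/n-O(n^{-2})$.

The supremum $f_c$ of the noise values with more than one stationary state satisfies

$$\Big|f_c-f_0-\frac{2a\,\kappa(0)}{n}\Big|\le\frac{2a\varepsilon}{n}+O(n^{-2}).$$

Across this small uncertainty range, the spontaneous magnetization falls from about $2a$ to exactly zero.

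### Origin of the coexistence interval

We first give the picture behind the proof. The local field fluctuates, so a front moves back and forth. An excursion into the disordered side aligns spins, and they stay aligned until their next noise event. Fluctuations therefore act as a ratchet in favor of order.

The strength of the ratchet depends on how coherent the fluctuations are along the front. This is measured by $C_s$, the overlap of two neighborhoods centered on the front. The overlap is largest along an axis and smallest along a diagonal. We show that the ordered phase advances at speed $\kappa(s)-\lambda$, up to a small error.

For $\kappa(1)<\lambda<\kappa(0)$, order advances across axis-parallel fronts and retreats across diagonal ones. An ordered droplet in the disordered phase is then squeezed between two diagonal fronts. A disordered droplet in an ordered phase is squeezed between two axis-parallel fronts. A down droplet in the up phase is removed in two stages: it first becomes disordered, and is then invaded by the up phase.

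## Methods

Set

$$\ell=n^{1/100},\qquad T=n^{1/5},\qquad W=n^{1/4},\qquad K=n^5,\qquad\gamma=\varepsilon/4 .$$

The letters $C,c$ denote positive absolute constants, and $o(1)$ refers to $n\to\infty$ at fixed $\theta,\varepsilon$.

### Graphical construction and local rules

Give each site a rate-one Poisson process of marks on the whole time axis.

- With probability $1-\mu$ a mark is a *noise mark*. It carries a fair sign and writes it on the site.
- Otherwise it is a *vote mark*. It writes $+1$ if $H_x>A$, writes $-1$ if $H_x<-A$, and does nothing if $|H_x|<A$. At equality, a fair coin attached to the mark decides whether it acts.

This reproduces (1) and preserves the sitewise order of configurations.

Information travels along *chains*: sequences of marks at decreasing times on successively neighboring sites. The probability that a chain of $\Lambda$ marks starts at a given site and fits in a given time interval of length $t$ is at most

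$$(kt)^\Lambda/\Lambda!\,.\tag{5}$$

A chain is *long* if it has more than $n^3$ marks. A long chain within time $T$ has negligible probability.

Let $\xi^0_x(t)$ be the sign of the last noise mark at $x$. Let $\xi^\pm_x(t)=\pm1$ if the last mark is a vote mark, and $\xi^\pm_x(t)=\xi_x^0(t)$ otherwise. Each of these reference fields is independent from site to site. The field $\xi^0$ has mean $0$ and time covariance $e^{-(1-\mu)|t|}$. The fields $\xi^\pm$ have means $\pm\mu$ and time covariance $(1-\mu^2)e^{-|t|}$.

A trajectory is *admissible* if $\xi^-\le\sigma\le\xi^+$. The dynamics preserves this property.

Let $B(x)$ be the disc of radius $K$ about $x$. For a unit vector $\nu$, define

$$\Pi(x,\nu)=\{y\in B(x):\nu\cdot(y-x)\ge1\},\qquad s(\nu)=\frac{\min(|\nu_1|,|\nu_2|)}{\max(|\nu_1|,|\nu_2|)} .$$

**Proposition 1.** *Let $\theta<\theta_0(\varepsilon)$ and fix $x$. Outside an event of negligible probability, the following rules and their spin-reversed versions hold for all $\nu$ and all admissible trajectories.*

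*(a) Suppose $\lambda\ge\kappa(s(\nu))+\varepsilon$. If $\sigma(0)\le\xi^0(0)$ on $\Pi(x,\nu)$, then $\sigma_x(T)\le\xi^0_x(T)$.*

*(b) Suppose $0\le\lambda\le\kappa(s(\nu))-\varepsilon$. If $\sigma(0)=\xi^+(0)$ on $\Pi(x,\nu)$ and $\sigma(0)\ge\xi^0(0)$ on $B(x)$, then $\sigma_x(T)=\xi^+_x(T)$.*

We prove this by constructing a random front, computing its speed, and using it as a barrier for the spins.

### The front equation

Fix $s\in[0,1]$, $|\delta|\le2$ and $\mu\in[a/2,2a]$. The *height* of a site is $\eta(x)=x_2-sx_1$. Label the site by its column $u=x_1$ and its row $i=x_2-\lfloor sx_1\rfloor$. The *strip* consists of the rows $|i|\le W$.

The fluctuating field produced by the sites outside the strip is

$$Z(u,t)=\frac1{\mu n}\sum_{|j|\le R,\ |i+sj|\le R,\ |i|>W}\hat\xi_{(u+j,\,i)}(t),$$

where $\hat\xi=\xi^+-\mu$ for $i<0$ and $\hat\xi=\xi^0$ for $i>0$. It is stationary in $u$ and $t$, and its variance is at most $\mu^{-2}$.

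Define $\bar Z$ by dropping the sites with no noise mark in $[t-\ell,t]$ and then clipping the sum to $[-\ell,\ell]$. By Hoeffding's inequality, $\bar Z(u,t)=Z(u,t)$ except with negligible probability.

To account for the discreteness of the rows, put

$$\chi(y)=\frac1{2\gamma}\int_{-\gamma}^{\gamma}\Big(\lfloor y+z\rfloor+\frac12\Big)dz,\qquad\psi(y)=y-\chi(y).$$

The function $\chi$ is nondecreasing. The function $\psi$ has period one and mean zero, with $|\psi|\le\frac12$ and $|\psi'|\le1/\gamma$. For a function $Y(u,t)$ write $\hat Y=Y-\psi(su+Y)$. Then $\hat Y$ is a nondecreasing function of $Y$, and

$$\lfloor su+Y-\gamma\rfloor+\tfrac12-su\ \le\ \hat Y\ \le\ \lfloor su+Y+\gamma\rfloor+\tfrac12-su .\tag{6}$$

Let $0=S_0<S_1<\cdots$ be the times of an auxiliary rate-one Poisson process. Let $N$ be independent of it and equal to $j\ge1$ with probability $(1-\mu)\mu^{j-1}$. We write $\mathbf E$ for the average over these auxiliary variables. Let $P$ be the operator that averages over the $n$ columns $u-R,\dots,u+R$.

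The front is defined by $Y=0$ for $t<0$ and, for $0\le t\le T$,

$$Y=\bar Z+\delta+PM[Y],\qquad M[Y](u,t)=\mathbf E\max_{1\le i\le N}\hat Y(u,t-S_i).\tag{7}$$

This is a Volterra equation with a monotone Lipschitz nonlinearity. Picard iteration gives a unique bounded solution, and that solution lies below every bounded supersolution. Also, $M[Y+j]=M[Y]+j$ for integers $j$.

We need one stability estimate:

$$\text{raising the forcing by at most } b \text{ for a time } h \text{ raises } Y \text{ by at most } (b+1)(h+1)+1.\tag{8}$$

To prove it, let the perturbation act on $[t_1,t_1+h]$. Let $\Delta(t)$ equal $0$ before $t_1$, equal $(b+1)(1+t-t_1)$ during the perturbation, and equal $\lceil(b+1)(1+h)\rceil$ afterwards. During the perturbation,

$$M[Y+\Delta]\le M[Y]+1+\mathbf E\,\Delta(t-S_1)=M[Y]+\Delta(t)-b .$$

Afterwards, $M[Y+\Delta]\le M[Y]+\Delta$ because $\Delta$ is an integer. Thus $Y+\Delta$ is a supersolution of the perturbed equation, which proves (8).

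The zero function solves (7) with a forcing of modulus at most $\frac12$. Hence (8) gives $|Y|\le C\ell T\le W/4$.

### Speed of the front

**Lemma 2.** *If $\theta<\theta_0(\varepsilon)$, then for each $t_*\in[T/2,T]$,*

$$|Y(0,t_*)-(\delta+\kappa(s))t_*|\le\gamma t_*$$

*except with negligible probability.*

*Proof. Fluctuations.* Divide $[-\ell,T]$ into unit intervals. Changing all the marks in one interval changes $\bar Z$ by at most $2\ell$ for a time at most $\ell+1$. By (8), it changes $Y$ by at most $C\ell^2$. McDiarmid's bounded-differences inequality then bounds the probability of a deviation $\gamma t_*/2$ from the mean by $2\exp(-c\gamma^2T/\ell^4)$, which is negligible. It remains to compute the mean.

*An equation for the drift.* Replace $su$ by $su+\varphi$ inside $\psi$, where $\varphi$ is independent and uniform on $[0,1)$. The new solution plus $\varphi$ solves the old equation with past value $\varphi$ instead of $0$. By comparison, the two solutions differ by at most $1$. After this change, all fields are jointly stationary in $u$.

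Put

$$q(t)=\mathbf E\max_{0\le i<N}\hat Y(t-S_i)-Y(t).$$

Conditioning on $S_1$ in (7) gives $M(t)=\int_0^\infty e^{-r}(Y+q)(t-r)\,dr$. Therefore

$$\partial_tM=(P-1)M+\bar Z+\delta+q,\qquad|M(0)|\le\tfrac12 .\tag{9}$$

By stationarity, $\mathbb E(P-1)M=0$, so

$$\frac{\mathbb EY(0,t_*)}{t_*}=\delta+\frac1{t_*}\int_0^{t_*}\mathbb Eq\,dt+o(1).\tag{10}$$

*Expansion of $q$.* For stationary fields let $\|g\|^2=t_*^{-1}\int_0^{t_*}\mathbb E\,g(0,t)^2dt$. On such fields $P$ is a self-adjoint contraction. Suppose $\partial_tU=(P-1)U+g$ and $|U(0)|\le\frac12$. Multiplying by $\partial_tU$ and integrating gives $t_*\|\partial_tU\|^2\le t_*\|g\|\,\|\partial_tU\|+\frac14$. Hence

$$\|\partial_tU\|\le\|g\|+1.\tag{11}$$

Write $D_rY(t)=Y(t-r)-Y(t)$. For $t\ge0$ we have $Y=\bar Z+\delta+PM(0)+P\int_0^t\partial_tM$. With (9) and (11), this gives

$$\|D_rY\|\le C(1+r)(\mu^{-1}+\|q\|).\tag{12}$$

The event $N>i$ has probability $\mu^i$. On $N\ge2$, replacing $\hat Y$ by $Y$ in a difference costs at most $1$. Consequently,

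$$\big|\,q+\psi(su+\varphi+Y)-\mu\,\mathbf E(D_{S_1}Y)_+\big|\le\mu+\sum_{i\ge2}\mu^i\,\mathbf E|D_{S_i}Y| .\tag{13}$$

Equations (12) and (13) imply $\|q\|\le1+C\mu(\mu^{-1}+\|q\|)$. The norm $\|q\|$ is finite, so $\|q\|\le C$ for small $\mu$. It follows that $\|\partial_tM\|\le C/\mu$ and that the right side of (13) has norm $O(\mu)$.

Now introduce the linear front. It vanishes for $t<0$, and for $t\geq 0$ it is

$$Y_0=Z+PM_0,\qquad\partial_tM_0=(P-1)M_0+Z,\qquad M_0(0)=0 .$$

Applying (11) to $M-M_0$ gives $\|D_r(Y-Y_0)\|\le C(1+r)$. Thus

$$\big\|\,q+\psi(su+\varphi+Y)-\mu\,\mathbf E(D_{S_1}Y_0)_+\big\|\le C\mu .\tag{14}$$

To evaluate the two terms in (14), we use the $L^1$ Berry–Esseen bound [13]. It states that replacing a sum of independent centered terms, each bounded by $b$, with a Gaussian of the same variance changes the mean of any 1-Lipschitz function by at most $Cb$.

*The rounding term.* Let $h=\mu^{3/2}$. For $t\ge h$,

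$$Y(t)=Z(t)+\delta+PM(t-h)+\text{a remainder of norm }O(\mu^{1/2}).$$

Condition on $\varphi$ and on the marks up to time $t-h$. This fixes $PM(t-h)$, while $Z(t)$ remains a sum of at least $n^2/2$ independent terms of size $O(1/(\mu n))$. At each site, with probability at least $h/2$, the last mark is a noise mark in $(t-h,t]$. The conditional variance of $Z(t)$ is therefore at least $h/(4\mu^2)=\mu^{-1/2}/4$.

Since $\psi$ has a bounded primitive, its average against a Gaussian of variance $v$ is $O(v^{-1/2})$, by integration by parts. Hence the time average of $\mathbb E\psi(su+\varphi+Y)$ is $O(\mu^{1/4}/\gamma)+o(1)$.

*The ratchet term.* The variable $\mu D_rY_0(0,t)$ is a sum of independent centered contributions from the sites, each at most $CT/n$ in modulus. The mean of its positive part is therefore its standard deviation divided by $\sqrt{2\pi}$, up to $o(1)$.

The parts of $\mu Z$ coming from below and above the strip are independent. Their covariances are $c_\pm(u)e^{-b_\pm|t|}$, with $b_-=1$ and $b_+=1-\mu$. Counting the sites shared by two squares gives, uniformly in $u$,

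$$c_-(u)+c_+(u)=(1+O(\mu^2))\,C_s(u/n)+o(1).$$

Consider a spatial Fourier mode on which $1-P$ acts as $p\in(0,2]$, with time covariance $e^{-b|t|}$. Apart from an initial transient, $Y_0$ is obtained from $Z$ by the filter $(i\omega+1)/(i\omega+p)$. The variance of its increment over a time $r$ is

$$\int\frac{d\omega}{2\pi}\,|1-e^{i\omega r}|^2\,\frac{\omega^2+1}{\omega^2+p^2}\,\frac{2b}{\omega^2+b^2}=(1+O(\mu))\,2\int_0^re^{-p\tau}d\tau ,$$

because $b\le b(\omega^2+1)/(\omega^2+b^2)\le1/b$. For $t>r$, the increment of the transient has variance at most

$$\frac{(pr)^2e^{-2p(t-r)}}{p(p+b)}\le\frac{Cr^2}{t-r}.$$

Summing over modes turns $e^{-p\tau}$ into $[e^{\tau(P-1)}(c_-+c_+)](0)$. The walk generated by $P-1$, divided by $n$, converges to $X_\tau$. The standard deviation of $\mu D_rY_0(0,t)$ is thus

$$(1+O(\mu))\sqrt{2I_s(r)}+O\big(r/\sqrt{t-r}\,\big)+o(1).$$

Average over $t$, and then over $r=S_1$. Dominated convergence applies because $\|\mu D_rY_0\|\le C(1+r)$. By (3), the result is $\kappa(s)+O(\mu)+o(1)$.

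Equations (10) and (14) now give

$$\mathbb EY(0,t_*)/t_*=\delta+\kappa(s)+O(\mu^{1/4}/\gamma)+o(1).$$

Since $\mu\le2a$, choosing $\theta_0$ small makes the error less than $\gamma/2$. ∎

### Proof of Proposition 1

There are only $O(K^2)$ distinct sets $\Pi(x,\nu)$, so it suffices to treat one $\nu$. By lattice symmetry, take $\nu$ normal to the line $\eta=0$, pointing up for (a) and down for (b). Assume first that $0\le\lambda\le1$, which implies $\mu\in[a/2,2a]$. Define a barrier front $F$ by

$$\text{(a)}\quad F=Y-\gamma,\ \ \delta=-\lambda+2\gamma;\qquad\qquad\text{(b)}\quad F=Y+\gamma,\ \ \delta=-\lambda-2\gamma .$$

Define a spin field $\zeta$ as follows. Set $\zeta_y(t)=+1$ if, since the last noise mark at $y$, there has been a vote mark $(y,\tau)$ with $\eta(y)\le F(y_1,\tau)$. Otherwise set $\zeta_y(t)=\xi^0_y(t)$. Thus $\zeta=\xi^+$ below the strip and $\zeta=\xi^0$ above it.

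*The local field of the barrier.* The front depends only on marks outside the strip. Given those marks, the spins $\zeta_y(t)$ in the strip are independent. Looking back through the consecutive vote marks at $y$ shows that their means are

$$h_y=\mu\,\mathbf E\,\mathbf 1\Big\{\eta(y)\le\max_{1\le i\le N}F(y_1,t-S_i)\Big\}.$$

Outside the strip, the same formula gives the unconditional means $\mu$ and $0$.

Fix $t$ and a site $y$ in the strip. Its neighborhood differs from the set defining $Z(y_1,t)$ by $O(nW)$ sites. Hoeffding's inequality gives, except with negligible probability,

$$H_y(\zeta)=\sum_{y'\sim y}h_{y'}+\mu n\bar Z(y_1,t)+O(\ell\sqrt{nW}).\tag{15}$$

In the column $u=y_1+j$, the number of sites of the square about $y$ with height at most $b$, where $|b|\le W/3$, is

$$\big[\lfloor su+b\rfloor+\tfrac12-su\big]+sj-\eta(y)+\tfrac n2 .$$

This is exact for $|j|\le R-3W$, and has an error $O(W)$ in the remaining columns. Sum over $j$ and use (6). The sum in (15) is at most $\mu n[PM-\eta(y)+n/2]$ in case (a), and at least this in case (b), up to $O(W^2)$.

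Both $W^2$ and $\ell\sqrt{nW}$ are $o(n)$. Using (2) and (7), we obtain

$$\text{(a)}\quad H_y(\zeta)-A\le\mu n\,[F-\eta(y)-\gamma+o(1)],$$

$$\text{(b)}\quad H_y(\zeta)-A\ge\mu n\,[F-\eta(y)+\gamma-o(1)].$$

It follows that

$$\text{(a)}\ \ \eta(y)>F\ \Rightarrow\ H_y(\zeta)<A;\qquad\text{(b)}\ \ \eta(y)\le F\ \Rightarrow\ H_y(\zeta)>A.\tag{16}$$

These implications also hold for $y$ outside the strip. There we bound $\zeta$ above or below by the fields with flat fronts at heights $\pm W/3$. The resulting mean field differs from $A$ by at least $c\mu nW$, with the required sign, whereas its fluctuation is at most $\ell n$ except with negligible probability. Likewise, $H_y(\zeta)\ge H_y(\xi^0)>-A$.

These statements concern a fixed time. By the Mecke formula for Poisson processes, the expected number of vote marks in $B(x)\times[0,T]$ just before which one of them fails is at most the sum over sites of the time integral of the failure probability. That quantity is negligible. We may therefore assume that they hold just before every such mark.

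*Comparison.* In case (a), take $x=(0,-3)$. The hypothesis and admissibility give $\sigma(0)\le\zeta(0)$ on $B(x)$. Consider a mark at $y\in B(x)$, and suppose that this order holds at $y$ and its neighbors just before the mark.

- A noise mark makes $\sigma_y=\zeta_y$.
- A vote mark with $\eta(y)\le F$ makes $\zeta_y=+1$.
- A vote mark with $\eta(y)>F$ leaves $\zeta_y$ unchanged. It cannot raise $\sigma_y$, since $H_y(\sigma)\le H_y(\zeta)<A$.

The order can thus fail at $x$ only through a chain arriving from outside $B(x)$. Such a chain is long, so $\sigma_x(T)\le\zeta_x(T)$ except with negligible probability.

The marks at $x$ are independent of $Y$. By Lemma 2, $F(0,t)\le-\gamma t<-3$ at every vote mark of $x$ in $[T/2,T]$, and $x$ has a noise mark in this interval, again except with negligible probability. Hence $\zeta_x(T)=\xi_x^0(T)$, which proves (a).

In case (b), take $x=(0,3)$, so that $\sigma(0)\ge\zeta(0)$ on $B(x)$. A vote mark with $\eta(y)\le F$ sets $\sigma_y=+1$, by (16). Any other vote mark leaves $\zeta_y$ unchanged and cannot lower $\sigma_y$, since $H_y(\sigma)>-A$. So $\sigma_x(T)\ge\zeta_x(T)$. Lemma 2 now gives $F(0,t)\ge\gamma t>3$ at the vote marks of $x$ in $[T/2,T]$, and therefore $\zeta_x(T)=\xi^+_x(T)$.

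It remains to prove (a) for $\lambda>1$. If $\mu\ge a/2$, use the barrier with the same $\mu$ and with $\lambda$ replaced by $1$. Increasing $A$ preserves (16a). If $\mu<a/2$, then except with negligible probability $H_x(\xi^+)<A$ at every mark of $x$ in $[0,T]$, and one of these marks is a noise mark. No vote then raises $\sigma_x$, and (a) follows. ∎

### Erosion in the presence of errors

We use the hierarchical decomposition of errors due to Gács, in a form close to that of Durand, Romashchenko and Shen [14,15]. Erosion with several levels of states is studied in [16]. We prove the version needed here.

Let $z=(x,j)$ represent the site $x$ at time $jT$. Call $z$ an *error* if any of the following occurs:

- some site of $B(x)$ has no noise mark in $((j-2)T,(j-1)T]$;
- a long chain starts at $x$ within $((j-1)T,jT]$;
- a rule of Proposition 1 fails for $x$ in that step.

The error probability $p_0$ is negligible. If the first two events do not occur, the third is determined by the marks in $B(x)\times((j-2)T,jT]$. The error event therefore depends only on those marks.

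Use the distance $d(z,z')=\max(|x-x'|/K,|j-j'|)$ and the scales $L_i=10K^{5i^2}$. Let $B_0$ be the set of errors. Define

$$B_{i+1}=\{z\in B_i:\ L_i<d(z,z')\le L_{i+1}/10\text{ for some }z'\in B_i\},\qquad E_i=B_i\setminus B_{i+1}.$$

Two points of $E_i$ are either within $L_i$ of each other or more than $L_{i+1}/10$ apart.

Membership in $B_i$ depends only on errors within distance $L_i/5$. It is therefore independent for points more than $L_i$ apart. The probabilities $p_i=\mathbb P(z\in B_i)$ satisfy $p_{i+1}\le K^2L_{i+1}^3p_i^2$, and so $p_i\le(K^Cp_0)^{2^i}$. In particular, almost surely every error lies in some $E_i$.

Call $z$ *$\rho$-free* if $d(z,E_i)>\rho L_i$ for all $i$. Such a point is not an error. A union bound shows that

$$\mathbb P(z\text{ is not }K^3\text{-free})\ \text{is negligible}.\tag{17}$$

A *step* goes from $(x,j)$ to $(x',j-1)$ with $x'\in B(x)$. Its *gain* in the direction $\nu$ is $\nu\cdot(x'-x)/K$. The length of a path is its number of steps.

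**Lemma 3.** *Let $1\le\rho\le31K$, let $\nu$ be a unit vector, and let $\mathcal F$ be a set of points with $j\ge1$. Suppose that from every $\rho$-free point of $\mathcal F$ there is a step into $\mathcal F$ with gain at least $1/K$ in the direction $\nu$, and one with gain at least $1/K$ in the direction $-\nu$. Then $\mathcal F$ contains no $30K\rho$-free point.*

*Proof.* Put $\rho'=30K\rho\le K^3$. Call $z$ *$i$-clear* if $d(z,E_{i'})>\rho'L_{i'}$ for all $i'<i$. Define

$$v_0=1/K,\qquad v_{i+1}=v_i-400\rho'L_i/L_{i+1}.$$

For large $K$, all $v_i\ge1/(2K)$.

We show by induction that from every $i$-clear point of $\mathcal F$, in either direction, there is an *$i$-leap*. This is a path in $\mathcal F$ of length at most $L_i$ that is of one of two kinds:

- *stopped*: it ends within $\rho L_{i'}$ of $E_{i'}$ for some $i'\ge i$;
- *complete*: it has length $\tau\ge L_i/100$, has gain at least $v_i\tau$, and ends at an $i$-clear point.

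For $i=0$, take the empty path if the point is not $\rho$-free, and one step otherwise.

Let $z\in\mathcal F$ be $(i+1)$-clear, and take the direction $\nu$. The paths constructed below have length at most $L_{i+1}/100+10\rho'L_i\le L_{i+1}/50$. The points of $E_i$ within $L_{i+1}/20$ of $z$, if there are any, all lie within $L_i$ of one of them, say $w$. No other point of $E_i$ can affect these paths.

Concatenate $i$-leaps until the length exceeds $L_{i+1}/100$ and the endpoint is farther than $(\rho'+1)L_i$ from $w$. Time decreases along the path, so the second condition adds at most $5\rho'L_i$ to the length. If a leap is ever stopped by $E_{i'}$ with $i'>i$, we have a stopped $(i+1)$-leap.

Suppose instead that a leap is stopped by $E_i$, at a point $z''$. Then $d(z'',w)\le2\rho L_i$. Let $b=\rho'L_i/2$. Since $d(z,w)>2b$, we can return to a leap endpoint $z_1$ that precedes $z''$ by between $b$ and $b+L_i$ steps. The gain from $z_1$ to $w$ is at least

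$$\frac{b-L_i}{2K}-L_i-2\rho L_i\ \ge\ 3.5\,\rho L_i .$$

From $z_1$, take $i$-leaps in the direction $-\nu$. Their accumulated gain in the direction $\nu$ never exceeds $L_i$. They therefore stay more than $2\rho L_i$ from $w$ and are not stopped by $E_i$.

Continue this detour until its length exceeds $2b$. The path is then more than $2\rho L_i$ earlier in time than $w$, so $E_i$ cannot stop it again. Resume the direction $\nu$ with the original termination rule.

The detour has length at most $2\rho'L_i$. The total gain over the final length $\tau$ is thus at least $v_i\tau-4\rho'L_i\ge v_{i+1}\tau$. The endpoint is $(i+1)$-clear. This completes the induction.

A $\rho'$-free point is $i$-clear for every $i$, and none of its leaps can be stopped. If it belonged to $\mathcal F$, it would start arbitrarily long paths in $\mathcal F$. This is impossible because $j\ge1$ on $\mathcal F$. ∎

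### Proof of part (i)

Start from $\sigma(0)=\xi^\alpha(0)$, with $\alpha=0$ or $+$. Let $\mathcal F$ be the set of $(x,j)$ with $\sigma_x(jT)<\xi^0_x(jT)$. It has no point with $j=0$.

Since $\lambda\ge\kappa(1)+\varepsilon$, the spin-reversed rule (a) applies with $\nu=\pm(1,1)/\sqrt2$. It gives the hypothesis of Lemma 3 with $\rho=1$. Therefore

$$\sigma\ge\xi^0\quad\text{at every }30K\text{-free point}.\tag{18}$$

For $\alpha=0$, the reverse inequality follows in the same way. Thus $\sigma=\xi^0$ at all those points.

For $\alpha=+$, apply Lemma 3 again, now to the set where $\sigma<\xi^+$. If $(x,j)$ is $31K$-free, then (18) holds on all of $B(x)$ at time $(j-1)T$. Since $\lambda\le\kappa(0)-\varepsilon$, rule (b) applies with $\nu=\pm(0,1)$. It gives the hypothesis of the lemma with $\rho=31K$. Hence $\sigma=\xi^+$ at every $930K^2$-free point.

By (17), $\mathbb P(\sigma_x(jT)\ne\xi_x^\alpha(jT))$ is negligible, uniformly in $j$.

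To cover intermediate times, note that except with negligible probability the two fields agree on all of $B(x)$ at time $jT$. Also, $H(\xi^+)>A$ and $|H(\xi^0)|<A$ at every mark in $B(x)$ during the next step, with the same exception. In the absence of a long chain, agreement at $x$ then persists throughout that step.

The field $\xi^\alpha(t)$ has independent spins of mean $\alpha\mu$. A union bound over the neighbors and Hoeffding's inequality give the estimate on $H_x$. Any subsequential limit of the time-averaged laws is a translation-invariant stationary state with the same estimate [17]. Spin reversal gives $\pi_{-1}$. Monotonicity gives the claim about the all-up start. ∎

### Proof of part (ii)

Let $\sigma^{\max}$ and $\sigma^{\min}$ be the monotone limits of the trajectories started from all up and all down at times tending to $-\infty$. Both are admissible. By monotonicity, it suffices to show that

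$$D=\mathbb P\big(\sigma^{\max}_0(0)\ne\sigma^{\min}_0(0)\big)=0 .$$

Rule (a) now holds in every direction.

*Growth.* Call a disc *low* if $\sigma^{\max}\le\xi^0$ on it. Consider a low disc of radius $r\ge K^2$, and a site $x$ at distance $r'\le r+\frac12$ from its center. Choose $\nu$ pointing from $x$ to the center. Every point of $\Pi(x,\nu)$ is at squared distance at most $r'^2-2r'+K^2\le r^2$ from the center. In the absence of errors, the radius of the low disc thus grows by $\frac12$ per step. It grows from $K^2$ to $2K^2$ in the time $T_1=2K^2T$.

*Resetting.* Call $x$ *resettable* in a step if it has a noise mark and starts no long chain in that step, and if the trajectories that begin the step from all down and all up end it with $\sigma_x\le\xi_x^0$ and $\sigma_x\ge\xi_x^0$, respectively. This event depends only on the marks in $B(x)$ during that step. Its complement has negligible probability, by comparison with the trajectory started from $\xi^0$ and rule (a).

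*Oriented percolation.* Consider vertices $(i,j)$ with $j\ge0$ and $i+j$ even, and edges from $(i,j)$ to $(i\pm1,j+1)$. Associate with $(i,j)$ the disc of radius $K^2$ about $c_i=(iK^2,0)$ at time $-jT_1$.

Call $(i,j)$ *open* if every site within $3K^2$ of $c_i$ has no error during $(-(j+1)T_1,-jT_1]$ and is resettable in the preceding step. If $(i,j)$ is open and the disc of one of $(i\pm1,j+1)$ is low, then the disc of $(i,j)$ is low.

These events have a bounded dependence range. The vertices up to level $j$ depend only on marks after $t_j=-(j+1)T_1-T$.

Let $J$ be the first level containing no vertex joined to $(0,0)$ by open vertices. The standard contour estimate for finitely dependent oriented percolation [18] gives $\mathbb P(J=j)\le(Cp^c)^{j+1}$ for finite $j$, where $p$ is a sufficiently small bound on the probability that a vertex is closed. Here $p$ is negligible.

*The case $J=\infty$.* At each level $j$, choose the leftmost open vertex $(i,j)$ joined to the origin. Given the marks after $t_j$, there is a fixed positive probability that every site within $4K^2$ of $c_i$ has a mark in $(t_j-1,t_j]$ and that its last such mark is a noise mark of negative sign.

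On that event, $\sigma^{\max}=-1$ on those sites at time $t_j$. Resettability makes the disc of $(i+1,j+1)$ low, and the open path carries this property to the origin. By the conditional Borel–Cantelli lemma, this occurs for some $j$ almost surely on $\{J=\infty\}$.

Hence $\sigma_0^{\max}(0)\le\xi_0^0(0)$ on that event. The spin-reversed argument gives $\sigma_0^{\min}(0)\ge\xi_0^0(0)$. The two trajectories therefore agree at the origin.

*The case $J<\infty$.* Let $\Gamma_j$ consist of the origin and the sites on or neighboring the chains from it within $(t_j,0]$. Disagreement at the origin requires disagreement at time $t_j$ at some site of $\Gamma_j$. The set $\Gamma_j$ and the event $\{J=j\}$ depend on marks after $t_j$, whereas the two configurations at time $t_j$ depend on earlier marks. By stationarity,

$$D\le D\sum_{j\ge0}\mathbb E\big[\,|\Gamma_j|;\,J=j\,\big].$$

Equation (5) gives $\mathbb E|\Gamma_j|^2\le[n(j+1)]^C$. By the Cauchy–Schwarz inequality and the contour estimate, the sum is less than one for large $n$. Thus $D=0$. ∎

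## Conclusions

On the square lattice with a large square neighborhood, the inertial MV model has a first-order transition in the sense of phase coexistence: macroscopically different ordered and disordered states are stationary at the same noise. Arbitrarily weak inertia suffices. The coexistence fills an interval, so the infinite system has hysteresis without any spatial asymmetry in its rule. Mean-field theory misses this interval because it is produced by the orientation dependence of fluctuations.

The result has three limits. The required neighborhood size is not explicit, and the theorem says nothing about the simulated case $k=20$. We show that the magnetization falls from about $2a$ to zero within a range of width $O(\varepsilon\theta/n)$, but we do not decide whether it has an exact jump at $f_c$ for fixed $n$. Finally, we do not prove that the disordered phase disappears below the interval, so the stated width is a lower bound. Since every front advances when $\lambda<\kappa(1)-\varepsilon$, we expect that bound to be asymptotically sharp.

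## References

1. A. L. Toom, in *Multicomponent Random Systems* (Dekker, 1980), p. 549.
2. C. H. Bennett and G. Grinstein, Phys. Rev. Lett. **55**, 657 (1985).
3. M. J. de Oliveira, J. Stat. Phys. **66**, 273 (1992).
4. H. Chen et al., Phys. Rev. E **95**, 042304 (2017).
5. J. M. Encinas, P. E. Harunari, M. M. de Oliveira and C. E. Fiore, Sci. Rep. **8**, 9338 (2018); arXiv:1802.05256.
6. M. M. de Oliveira, M. G. E. da Luz and C. E. Fiore, arXiv:1804.00467.
7. C. E. Fernández Noa, P. E. Harunari, M. J. de Oliveira and C. E. Fiore, arXiv:1811.06310.
8. D.-J. Liu, X. Guo and J. W. Evans, Phys. Rev. Lett. **98**, 050601 (2007).
9. E. Lake and S. Ro, arXiv:2509.20730.
10. C. Panchariya and D. A. Huse, arXiv:2612.41110.
11. S. Chakraborty and J. Y. Lee, arXiv:2610.40651.
12. R. Durrett and C. Neuhauser, Ann. Probab. **22**, 289 (1994).
13. L. H. Y. Chen, L. Goldstein and Q.-M. Shao, *Normal Approximation by Stein's Method* (Springer, 2011), Chaps. 3–4.
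14. P. Gács, J. Stat. Phys. **103**, 45 (2001).
15. B. Durand, A. Romashchenko and A. Shen, J. Comput. Syst. Sci. **78**, 731 (2012).
16. P. Gács and I. Törmä, arXiv:1809.09503.
17. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).
18. R. Durrett, *Ten Lectures on Particle Systems*, Lecture Notes in Mathematics **1608** (Springer, 1995), Appendix.
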